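# Stationary Good Tetrads in Teleparallel Gravity: From Convex Surfaces to Black Hole Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $f(T,B,\phi,X)$ gravity a tetrad must solve six antisymmetric field equations. For static spherical symmetry the solutions are known, but for rotating spacetimes only special cases have been found. We show that in any stationary spacetime these equations describe isometric immersions of the level surfaces of $F=f_T+f_B$ into complex Euclidean space, and we prove a rigidity theorem for such immersions. When the level surfaces are convex, there are exactly four good tetrads up to a residual Lorentz freedom, with no assumption of spatial symmetry. We give them in closed form for Kerr–Newman at arbitrary spin when $F=F(r)$. We then turn to black holes. An analytic rotating black hole whose tetrad is asymptotically Cartesian must have constant $F$, even if the torsion is allowed to diverge on the horizon. In $f(T)$ gravity it therefore obeys Einstein's equations, and in scalar-torsion gravity it carries no scalar hair. We also show that the known spherical black holes with non-constant $F$, including those with a complex tetrad, have no analytic rotating deformations.

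## 1 Introduction

Teleparallel gravity (TG) describes gravitation through the torsion of a flat connection. Its simplest form is dynamically equivalent to general relativity (GR). Many of its modifications belong to the family

$$
\mathcal S=\frac1{2\kappa^2}\int \mathrm d^4x\,e\,f(T,B,\phi,X)+\mathcal S_{\rm m}\,,\tag{1.1}
$$

where $T$ is the torsion scalar, $B$ the boundary term, $\phi$ a scalar field and $X$ its kinetic term. The antisymmetric field equations are [1]

$$
T^\rho{}_{[\mu\nu}\,\partial_{\rho]}F=0\,,\qquad F:=f_T+f_B\,.\tag{1.2}
$$

Their solutions with vanishing spin connection are called good tetrads [2]. Effects specific to torsion require $F$ to vary, since the flat connection otherwise drops out of the derivative terms that distinguish these theories from curvature-based ones.

Bahamonde et al. [1, Sec. 5.12.1] solved Eq. (1.2) for static spherical symmetry, in the sense of Ref. [3]. They found one real and one complex family. The complex tetrad later led to exact and scalarized black holes [4, 5]. For real tetrads in vacuum $f(T)$ gravity, Coley, Layden and López [6] showed that $T$ diverges at a static spherical horizon.

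Much less is known with rotation. Refs. [7, 8] treat a restricted class of metrics, Taub–NUT-like metrics and the slowly rotating Kerr metric. Exact Kerr tetrads with $T=0$ appear in Refs. [9, 10]. The closest work is by Ahmad [11], for $f(T)$ quadratic in $T$. It constructs local rotating vacua with non-constant $T$ and notes that their limiting frames are singular at a stationary limit. It also proves $T=0$ for regular vacua sufficiently close to a Kerr–anti-de Sitter reference.

### 1.1 Original results

- In Sec. 2 we reduce Eq. (1.2), for any stationary tetrad, to an isometric immersion problem (Result 1).
- In Sec. 3 we replace spherical symmetry in the classification of Ref. [1] by the open condition that the level surfaces of $F$ be convex (Result 2). We also give closed forms for Kerr–Newman.
- In Sec. 4.2 we show that a horizon which is a limit of level surfaces of $F$ cannot rotate, and that the torsion is unbounded there (Result 3). Analyticity is not needed.
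- In Sec. 4.3 we exclude ergoregions and prove a no-hair theorem for analytic rotating solutions (Result 4). Neither circularity nor closeness to a known solution is assumed.

Several ingredients are borrowed. The two-form version of Eq. (1.2) and the residual Lorentz freedom are closely related to the remnant group of Ref. [12]. Self-dual two-forms [13] and the Killing quotient [14] are standard. Euclidean embeddings serve as a reference in quasilocal energy [15], and complex isometric immersions are studied in Ref. [16].

### 1.2 Notation and conventions

We use the signature $(+,-,-,-)$ and the Weitzenböck gauge, so that $T^A=\mathrm de^A$. With $v_\mu=T^\sigma{}_{\sigma\mu}$ one has $B=2\mathring\nabla^\mu v_\mu$ and $\mathring R=-T+B$. Tetrads may be complex, but the metric $g$ and the function $F$ are real. We write $\mathbf e=(e^1,e^2,e^3)$. Dot and cross products on $\mathbb C^3$ are bilinear. Fields are smooth unless stated otherwise.

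We call a tetrad *good for $F$* if Eq. (1.2) holds. Every solution of the theory (1.1) is good for its own $F$, so necessary conditions derived from Eq. (1.2) apply to every $f$ and every minimally coupled matter source.

*Stationary* means that spacetime is $\mathbb R\times N$, with $k=\partial_t$, $\mathcal L_ke^A=0$ and $k(F)=0$. Define

$$
V:=g(k,k)\,,\qquad h:=k^\flat\otimes k^\flat-Vg\,.\tag{1.3}
$$

The tensor $h$ descends to $N$ and is positive definite where $V>0$. A *leaf* is a connected component of a level set of $F$ in $\{\mathrm dF\ne0\}\subset N$. It is *convex* if it is a sphere on which $V>0$ and $h$ has Gauss curvature $\mathcal K>0$.

*Axisymmetric* refers to the regular branch of Refs. [1, 3]. There is a rotation $m=\partial_\varphi$ commuting with $k$, with $m(F)=0$ and

$$
\mathcal L_me^0=0\,,\qquad \mathcal L_m\mathbf e=J\mathbf e\,,\qquad J:=\hat{\mathbf z}\times\,.\tag{1.4}
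$$

The other branch, $\mathcal L_me^A=0$, cannot be regular on the axis $\{m=0\}$. We set

$$
Z:=h(m,m)=g(k,m)^2-V\,g(m,m)\,.\tag{1.5}
$$

The *ergoregion* is the set $\{V<0<Z\}$, where $k$ is spacelike but some combination of $k$ and $m$ is timelike.

## 2 The Antisymmetric Equations as an Embedding Problem

We first rewrite Eq. (1.2) in terms of self-dual two-forms, and then use stationarity to remove one dimension.

### 2.1 Self-dual variables

Expanding the product of two Levi-Civita symbols shows that $\epsilon_{ABCD}\,\mathrm dF\wedge T^C\wedge e^D$ is a non-zero constant times $T^C{}_{[AB}\partial_{C]}F$ times the volume form. Hence Eq. (1.2) is equivalent to

$$
\mathrm dF\wedge\mathrm d(e^A\wedge e^B)=0\,.\tag{2.1}
$$

This is preserved by every Lorentz transformation $\Lambda(F)$ that depends on position only through $F$.

Introduce two triples of two-forms by

$$
\Sigma^1_\pm=e^0\wedge e^1\pm i\,e^2\wedge e^3\qquad\text{and cyclic permutations of }1,2,3\,.\tag{2.2}
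$$

They are eigenforms of the Hodge star. Proper complex Lorentz transformations rotate the two triples independently, through the double cover $SO(1,3;\mathbb C)\to SO(3,\mathbb C)\times SO(3,\mathbb C)$. With $u^A=e^A(k)$, we define

$$
\Theta_\pm:=\iota_k\Sigma_\pm=u^0\mathbf e-\mathbf u\,e^0\pm i\,\mathbf u\times\mathbf e\,.\tag{2.3}
$$

These $\mathbb C^3$-valued one-forms descend to $N$. For any vectors $w,w'$ they satisfy

$$
\Theta_\pm(w)\cdot\Theta_\pm(w')=h(w,w')\,,\tag{2.4}
$$

$$
\Theta_\pm(w)\times\Theta_\pm(w')=\mp i\,\big[V\Sigma_\pm-k^\flat\wedge\Theta_\pm\big](w,w')\,.\tag{2.5}
$$

For $V\neq0$ both identities are immediate in a frame with $u=(\sqrt V,0,0,0)$, where $\Theta_\pm=\sqrt V\,\mathbf e$. They are polynomial in $u$, so they also hold for $V=0$.

The same frame shows that, where $V>0$, the $\Theta_\pm$ are two complex orthonormal coframes of $h$ with equal orientation. By the double cover, every such pair comes from a tetrad of $g$, which is unique up to an overall sign. Real tetrads correspond to $\Theta_-=\overline{\Theta}_+$.

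### 2.2 Reduction to the leaves

A four-form vanishes if and only if its contraction with $k$ does. Since $\mathcal L_k\Sigma_\pm=0$, we have $\iota_k(\mathrm dF\wedge\mathrm d\Sigma_\pm)=\mathrm dF\wedge\mathrm d\Theta_\pm$. Eq. (2.1) thus becomes

$$
\mathrm dF\wedge\mathrm d\Theta_\pm=0\,.\tag{2.6}
$$

Together with Eq. (2.4), this gives our first result.

**Result 1.** *A stationary tetrad is good for $F$ if and only if the pullbacks of $\Theta_\pm$ to every leaf are closed. On a simply connected leaf with $V>0$, they are then the differentials of two isometric immersions of the leaf, with metric $h$, into $\mathbb C^3$.*

## 3 Good Tetrads in Stationary Spacetimes

In Sec. 3.1 we prove that a convex leaf has essentially one complex immersion. The classification follows in Sec. 3.2. We then compute the boundary term and work out the Kerr–Newman example.

We use the following classical facts. A smooth metric of positive curvature on a sphere is induced by a smooth convex embedding $Y$ into $\mathbb R^3$. Any two real isometric immersions differ by a Euclidean motion, possibly with a reflection [17]. For a smooth one-parameter family of such metrics, $Y$ can be chosen to depend smoothly on the parameter [18, Part III, Sec. 2.1].

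### 3.1 Rigidity of complex immersions

**Lemma 1.** *Let $S$ be a convex leaf and let $\Theta$ be a closed $\mathbb C^3$-valued one-form on $S$ with $\Theta\cdot\Theta=h$. Then $\Theta=O\,\mathrm dY$ for a constant $O\in O(3,\mathbb C)$.*

*Proof.* Complete $\Theta$ to an oriented orthonormal coframe of $N$ along $S$. The pair $(\Theta,\overline\Theta)$ defines a real tetrad along $S$, and closedness reads $\mathrm d(u\wedge e)=0$.

Give Minkowski space the product $\langle\,,\rangle=-\eta$ and put $t=u/\sqrt V$, which we may take to be future pointing. Let $\theta$ be $\sqrt V$ times the part of $e$ orthogonal to $t$. Then $u\wedge e=t\wedge\theta$ and $\langle\theta,\theta\rangle=h$. It suffices to show that $t$ is constant. A constant Lorentz transformation then makes $\Theta$ real, and the uniqueness of real immersions finishes the proof.

*Structure equations.* Let $n$ be a unit vector field orthogonal to $t$ and $\theta(TS)$. There are endomorphisms $A,L$ of $TS$, a one-form $\omega$ and a metric connection $\nabla$ such that

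$$
\begin{gathered}
\partial_wt=\theta(Aw)+\omega(w)\,n\,,\qquad \partial_wn=\theta(Lw)+\omega(w)\,t\,,\\
\partial_w\big(\theta(w')\big)=\theta(\nabla_ww')+h(Aw,w')\,t-h(Lw,w')\,n\,.
\end{gathered}\tag{3.1}
$$

Inserting these gives

$$
\begin{aligned}
\mathrm d(t\wedge\theta)(w,w')={}&(\operatorname{tr}A)\,\theta(w)\wedge\theta(w')+n\wedge\big[\omega(w)\theta(w')-\omega(w')\theta(w)\big]\\
&+t\wedge\theta\big(\mathrm{Tor}_\nabla(w,w')\big)-\big[h(Lw,w')-h(Lw',w)\big]\,t\wedge n\,.
\end{aligned}
$$

The four terms vanish separately. Hence $\operatorname{tr}A=0$, $\omega=0$, $\nabla$ is the Levi-Civita connection and $L$ is symmetric. The integrability conditions of Eq. (3.1) then include

$$
(\nabla_wA)w'=(\nabla_{w'}A)w\,,\qquad LA=A^{\mathsf T}L\,,\qquad \det L-\det A=\mathcal K>0\,.\tag{3.2}
$$

If $\det A>0$ at some point, then $L$ is definite there and $A$ is self-adjoint for the form $h(L\,\cdot,\cdot)$. So $A$ has real eigenvalues of zero sum, which is a contradiction. Therefore $\det A\le0$ everywhere.

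*A height function.* Fix a constant future unit timelike vector and expand it as $\alpha\,t+\theta(y)+\beta\,n$. Then $\alpha>0$ and $\alpha^2=1+|y|^2+\beta^2$. Its constancy gives $\nabla\alpha=-A^{\mathsf T}y$ and $\nabla y=-\alpha A-\beta L$, so that

$$
\nabla^2\alpha(w,w')=-h\big((\nabla_wA)w',y\big)+\alpha\,h(Aw,Aw')+\beta\,h(Lw,Aw')\,.\tag{3.3}
$$

Consider a point where $\alpha$ attains its maximum, and suppose that $\det A<0$ there. Then $y=0$, and Eq. (3.3) gives $-\beta LA\ge\alpha A^{\mathsf T}A>0$. Taking determinants,

$$
\beta^2\big[(\det A)^2+\mathcal K\det A\big]\ge\alpha^2(\det A)^2\,.
$$

This is impossible, because $\beta^2<\alpha^2$ and $\mathcal K\det A<0$. So $\det A=0$ at every maximum. By Eq. (3.2), $L$ is definite near such a point, and we choose the sign of $n$ to make it positive.

*Maximum principle.* Let $L^{ij}$ denote the inverse of $L$, and contract Eq. (3.3) with it. The last term gives $\beta\operatorname{tr}A=0$, and the middle term is non-negative. For the first term, Eq. (3.2) says that $A^k{}_jL^{ji}$ is symmetric and that $\nabla_iA^i{}_j=\nabla_j\operatorname{tr}A=0$. Therefore

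$$
L^{ij}\nabla_iA^k{}_j=\nabla_i\big(A^i{}_jL^{jk}\big)+O(|A|)=O(|A|)\,.
$$

Moreover, $A^{\mathsf T}$ is traceless and self-adjoint for the form $h(L^{-1}\cdot,\cdot)$. In two dimensions it is thus a multiple of a reflection for that form. Locally this gives $|A|\,|y|\le C\,|A^{\mathsf T}y|=C\,|\nabla\alpha|$. Altogether,

$$
L^{ij}\nabla_i\nabla_j\alpha+C'|\nabla\alpha|\ge0
$$

near the maximum. This is a linear elliptic inequality with bounded coefficients, so the strong maximum principle [19, Theorem 3.5] makes $\alpha$ locally constant. The set of maxima is then open and closed, and $\alpha$ is constant on $S$. Since the fixed timelike vector was arbitrary, $t$ is constant. ∎

### 3.2 The four good tetrads

Consider a region $S^2\times I\subset N$ whose slices are convex leaves, and let $Y$ be a smooth family of their embeddings. Let $\mathbf n$ be the outward unit normal of the embedded surfaces. Let $\nu$ be a unit normal of the leaves for $h$, and put $\varpi=h(\nu,\cdot)$. We write $\mathrm d_S$ for the differential along the leaves, extended by zero on $\nu$. For $\sigma=\pm1$, define the real tetrads

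$$
e^0=\frac{k^\flat}{\sqrt V}\,,\qquad \mathbf e=\frac{\mathbf n\,\varpi+\sigma\,\mathrm d_SY}{\sqrt V}\,,\tag{3.4}
$$

and the complex tetrads

$$
e^0=\frac{i\,\varpi}{\sqrt V}\,,\qquad \mathbf e=\frac{i\,\mathbf n\,k^\flat+\sigma\,\mathbf n\times\mathrm d_SY}{\sqrt V}\,.\tag{3.5}
$$

**Result 2.** *These four tetrads reproduce $g$ and are good for $F$. Every stationary tetrad of $g$ that is good for $F$ on this region is obtained from exactly one of them by a Lorentz transformation $\Lambda(F)$, which is real if the tetrad is real.*

*Proof.* All four give the metric $(k^\flat\otimes k^\flat-h)/V=g$. Put $\theta_\sigma=\mathbf n\,\varpi+\sigma\,\mathrm d_SY$. The coframes $\theta_{+1}$ and $\theta_{-1}$ have the same orientation, since they differ by a rotation through $\pi$ about $\mathbf n$. Eq. (2.3) gives

$$
(\Theta_+,\Theta_-)=(\theta_\sigma,\theta_\sigma)\ \text{ for Eq. (3.4)}\,,\qquad (\Theta_+,\Theta_-)=(\theta_\sigma,\theta_{-\sigma})\ \text{ for Eq. (3.5)}\,.
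$$

These forms are closed on the leaves, so the tetrads are good by Result 1.

Now take any good tetrad. After a constant reflection if necessary, its $\Theta_\pm$ have the orientation of $\theta_\sigma$. By Lemma 1, on each leaf they restrict to $\sigma_\pm R_\pm\,\mathrm dY$, with $\sigma_\pm\in\{1,-1\}$ and $R_\pm\in SO(3,\mathbb C)$. The tangent planes of a closed surface span $\mathbb R^3$, so these data are unique and depend smoothly on $F$. In particular, the signs are constant.

An oriented orthonormal coframe is fixed by its restriction to the leaf. Hence $\Theta_\pm=R_\pm(F)\,\theta_{\sigma_\pm}$, and lifting $(R_+,R_-)$ through the double cover gives $\Lambda(F)$. For a real tetrad, $\sigma_+=\sigma_-$ and $R_-=\overline R_+$, so $\Lambda$ is real. Finally, a proper $\Lambda(F)$ preserves $(\sigma_+,\sigma_-)$ and an improper one reverses the orientation. The four tetrads are therefore inequivalent. ∎

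For $\mathrm ds^2=\mathcal A\,\mathrm dt^2-\mathcal B\,\mathrm dr^2-\mathcal M^2\mathrm d\Omega^2$ and $F=F(r)$, one has $Y=\sqrt{\mathcal A}\,\mathcal M\,\hat{\mathbf r}$. Eq. (3.4) then gives the real tetrads of Ref. [1], with $\xi=\sigma$, and Eq. (3.5) gives the complex one with either sign of $\mathcal M$. The spherical symmetry of these tetrads, which was an assumption there, follows from that of $g$ and $F$, up to $\Lambda(F)$.

### 3.3 The boundary term

A transformation $\Lambda(F)$ adds to $\star v$ a multiple of $\epsilon_{ABCD}(\Lambda^{-1}\Lambda')^{AB}\,\mathrm dF\wedge e^C\wedge e^D$. This form is closed by Eq. (2.1). Thus $B$ and $T$ depend only on which of the four tetrads is chosen.

To compute them, use $v=-(\operatorname{div}_gE_A)\,e^A$, where $E_A$ is the dual frame. Stationary multiples of $k$ are divergence-free, and a stationary field $P$ orthogonal to $k$ has $\operatorname{div}_gP=V\operatorname{div}_h(P/V)$. If $P$ is tangent to the leaves, then $\operatorname{div}_hP=\operatorname{div}_SP-P(\ln|\mathrm dF|_h)$.

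Let $H=\operatorname{div}_h\nu$, and define $H_0$ by $\Delta_SY=-H_0\mathbf n$. The components of $\mathbf n\times\nabla_SY$ are rotated gradients, so they are divergence-free on $S$. Up to a multiple of $k^\flat$, which does not contribute to $B$, one finds

$$
\begin{gathered}
v=\mathrm d\ln\sqrt V-H\varpi+\mathrm d_S\ln|\mathrm dF|_h+\hat\sigma\,\big[H_0\varpi-\nu(\mathbf n)\cdot\mathrm d_SY\big]\,,\\
B=-2V\operatorname{div}_hv\,.
\end{gathered}\tag{3.6}
$$

Here $\hat\sigma=\sigma$ for the real tetrads and $\hat\sigma=0$ for the complex ones. For the complex tetrads, $B$ and $T=B-\mathring R$ are therefore always real, and they equal the mean of their two real values. For Schwarzschild, Eq. (3.6) gives $B=4/r^2$, in agreement with Ref. [5].

If $F$ depends only on $\phi$, Result 2 solves Eq. (1.2) completely on regions foliated by convex leaves. Otherwise one scalar condition remains, namely $F=f_T+f_B$ evaluated with Eq. (3.6).

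### 3.4 The Kerr–Newman metric

In Boyer–Lindquist coordinates, put

$$
\varrho^2=r^2+a^2\cos^2\vartheta\,,\qquad \Delta=r^2-2Mr+a^2+Q^2\,,\qquad D=\Delta-a^2\sin^2\vartheta\,.
$$

Then $V=D/\varrho^2$ and

$$
h=\frac D\Delta\,\mathrm dr^2+D\,\mathrm d\vartheta^2+\Delta\sin^2\vartheta\,\mathrm d\varphi^2\,.
$$

For $F=F(r)$ and $\Delta>a^2$, the leaves are oblate spheroids. With $\hat{\boldsymbol\rho}=(\cos\varphi,\sin\varphi,0)$,

$$
\begin{aligned}
Y&=\sqrt\Delta\,\sin\vartheta\,\hat{\boldsymbol\rho}+\sqrt{\Delta-a^2}\,\cos\vartheta\,\hat{\mathbf z}\,,\\
\mathbf n&=\big(\sqrt{\Delta-a^2}\,\sin\vartheta\,\hat{\boldsymbol\rho}+\sqrt\Delta\,\cos\vartheta\,\hat{\mathbf z}\big)/\sqrt D\,.
\end{aligned}
$$

The real good tetrads are

$$
\begin{aligned}
e^0&=\frac{\sqrt D}{\varrho}\Big[\mathrm dt+\frac{a(2Mr-Q^2)\sin^2\vartheta}{D}\,\mathrm d\varphi\Big]\,,\\
\mathbf e&=\frac{\varrho}{\sqrt\Delta}\,\mathbf n\,\mathrm dr+\frac{\sigma\varrho}{\sqrt D}\big(\partial_\vartheta Y\,\mathrm d\vartheta+\partial_\varphi Y\,\mathrm d\varphi\big)\,.
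\end{aligned}\tag{3.7}
$$

The complex ones follow from Eq. (3.5). All four are exact in $a$, regular on the axis, and reduce to the spherical tetrads at $a=0$. They solve Eq. (1.2) in any scalar-torsion theory with $F=F(\phi)$ and $\phi=\phi(r)$. We do not claim that their torsion scalar depends on $r$ alone.

At $\Delta=a^2$, where the leaves first touch the ergosurface, the spheroid collapses to a disc. The next section shows that this reflects a general obstruction.

## 4 Rotating Black Holes

From now on the tetrad is stationary, axisymmetric and good for $F$. No convexity is assumed. In Sec. 4.1 we derive identities that remain valid across the ergosurface. We apply them near the horizon in Sec. 4.2 and globally in Sec. 4.3.

### 4.1 Identities along the meridians

Write $\Theta=\Theta_+$ and $\Pi=\Theta(m)$. Eq. (1.4) gives $\mathcal L_m\Theta=J\Theta$. Contracting Eq. (2.6) with $m$ and using Cartan's formula, we obtain

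$$
\mathrm dF\wedge(\mathrm d\Pi-J\Theta)=0\,.\tag{4.1}
$$

Split $\Pi=(\mathbf b,p)$ into its part $\mathbf b\in\mathbb C^2$ orthogonal to $\hat{\mathbf z}$ and its third component $p$. The third component of Eq. (4.1) is $\mathrm dF\wedge\mathrm dp=0$. So $p$ is constant on each leaf, and it vanishes on every leaf that meets the axis.

Define the meridional field $s^\mu=\epsilon^{\mu\nu\rho\sigma}k_\nu m_\rho\,\partial_\sigma F$. It is orthogonal to $k$ and $m$, and it is tangent to the level sets of $F$. Where $Z>0$ and $\mathrm dF\neq0$, it is non-zero and spacelike. We write $|s|^2=-g(s,s)$, denote derivatives along $s$ by a dot, and put $\psi=\Theta^3(s)$.

Contracting Eq. (4.1) with $s$ gives $\dot\Pi=J\Theta(s)$, that is, $\Theta(s)=(-J\dot{\mathbf b},\psi)$. We also have $h(m,s)=0$ and $h(s,s)=V|s|^2$. Eq. (2.4) then yields

$$
\mathbf b\cdot\mathbf b=Z-p^2\,,\quad \mathbf b\cdot\dot{\mathbf b}=\tfrac12\dot Z\,,\quad J\mathbf b\cdot\dot{\mathbf b}=-p\psi\,,\quad \dot{\mathbf b}\cdot\dot{\mathbf b}=V|s|^2-\psi^2\,.\tag{4.2}
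$$

Inserting these into the planar identity $(\mathbf b\cdot\mathbf b)(\dot{\mathbf b}\cdot\dot{\mathbf b})=(\mathbf b\cdot\dot{\mathbf b})^2+(J\mathbf b\cdot\dot{\mathbf b})^2$ gives

$$
4Z\psi^2=4V|s|^2\,(Z-p^2)-\dot Z^2\,.\tag{4.3}
$$

Finally, the third component of $\Theta(m)\times\Theta(s)$ is $-\mathbf b\cdot\dot{\mathbf b}$. Eq. (2.5) therefore implies

$$
\dot Z=-2i\,g(k,m)\,\psi\qquad\text{where }V=0\,.\tag{4.4}
$$

**Lemma 2.** *Consider a closed arc of a meridian, on a leaf that meets the axis. Suppose that $Z>0$ and $g(m,m)\le0$ on the arc, that $V<0$ in its interior, and that $V=0$ at its ends. Then $\dot Z$ cannot be positive at one end and negative at the other.*

*Proof.* On this leaf $p=0$, so Eq. (4.3) gives $\psi^2<0$ in the interior of the arc. Thus $i\psi$ is real and has a fixed sign there. By Eq. (1.5), $g(k,m)^2\ge Z>0$, so $g(k,m)$ also has a fixed sign. The claim follows from Eq. (4.4) by continuity. ∎

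For Kerr–Newman, $Z=\Delta\sin^2\vartheta$. On a sphere $r=\text{const}$ with $0<\Delta<a^2$, the meridian enters the ergoregion with $Z$ increasing and leaves it with $Z$ decreasing. No axisymmetric good tetrad with $F=F(r)$ and $F'\neq0$ exists there, real or complex. The range $\Delta>a^2$ of Eq. (3.7) therefore cannot be extended into the ergoregion.

### 4.2 Horizons that are limits of leaves

Let the metric be smooth across a non-degenerate future Killing horizon of $\chi=k+\Omega m$, whose image in $N$ is a sphere. We call it *rotating* if $\Omega\ne0$. Let $x$ be a smooth function, invariant under $k$ and $m$, that vanishes on the horizon with $\mathrm dx\neq0$ and is positive outside. We use coordinates $(x,\vartheta,\varphi)$ on $N$.

The function $\gamma=-g(m,m)$ is $\sin^2\vartheta$ times a smooth positive function. Non-degeneracy gives $g(\chi,\chi)=x\alpha$ with $\alpha>0$. Since $g(\chi,m)$ vanishes on the horizon and on the axis, it equals $x\gamma\beta$ with $\beta$ smooth. Hence

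$$
Z=x\gamma\,(\alpha+x\gamma\beta^2)\,,\qquad V=x\alpha-\gamma\,(\Omega^2+2\Omega x\beta)\,.\tag{4.5}
$$

In particular, a rotating horizon always has an ergoregion outside it.

**Result 3.** *Let the tetrad and $F$ be continuously differentiable on $0<x<\varepsilon$. Suppose that $F=F(x)$ there, with $F'(x_j)\neq0$ for some sequence $x_j\to0$. Then:*

*(a) the horizon is not rotating;*

*(b) the tetrad has no continuous extension to the horizon, and the torsion tensor is unbounded in coordinates that are regular there.*

*Proof of (a).* By Eq. (4.5), $Z/x$ is $\sin^2\vartheta$ times a function that is smooth and positive up to $x=0$. So there is $\delta>0$ such that, for all small $x$, we have $\partial_\vartheta Z>0$ on $(0,\delta]$ and $\partial_\vartheta Z<0$ on $[\pi-\delta,\pi)$.

Suppose that $\Omega\neq0$. For small $x$, Eq. (4.5) gives $V>0$ at the poles and $V<0$ on $[\delta,\pi-\delta]$. The component of $\{V<0\}$ that contains this interval is an arc with one end in $(0,\delta)$ and the other in $(\pi-\delta,\pi)$. On the leaves $x=x_j$ this contradicts Lemma 2.

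*Proof of (b).* By (a), $k$ generates the horizon. Suppose that the tetrad extends continuously. The pullbacks of $\Theta$ to the spheres $x=x_j$ are closed and converge uniformly. Their limit on the horizon sphere is therefore continuous and weakly closed.

Let $w_1,w_2$ be an oriented orthonormal pair tangent to the horizon. The Hodge dual of $k\wedge w_1$ is $\pm k\wedge w_2$. Self-duality of $\Sigma_+$ then gives $\Theta(w_2)=\pm i\,\Theta(w_1)$, with the same sign over the whole sphere. So each component of $\Theta$ is a weakly closed form of type $(1,0)$ for one orientation of the sphere.

By Weyl's lemma these forms are holomorphic, and on a sphere they must vanish. But $\Theta(w_1)$ is the self-dual part of the non-zero real bivector $k\wedge w_1$, which cannot vanish. Hence no continuous extension exists.

If the torsion were bounded, so would be the coefficients of the teleparallel connection. The linear equation $\partial_xe^A{}_\mu=\Gamma^\rho{}_{\mu x}e^A{}_\rho$ would then provide a continuous extension. ∎

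The proof of (b) uses neither axial symmetry nor non-degeneracy, so it applies to any spherical Killing horizon of $k$. It also covers the complex black holes of Refs. [4, 5] whenever $F$ is not constant near the horizon, even when $T$ and $B$ stay finite.

### 4.3 Analytic solutions

We now drop every assumption on $F$ and the tetrad at the horizon. Let $N$ be connected, and let the tetrad and $F$ be real-analytic functions of position on it. The horizon need not belong to $N$.

Assume that $N$ has an asymptotically flat end $r\ge R$, in which $m$ generates rotations about the $z$-axis. We only require that $g_{\mu\nu}\to\eta_{\mu\nu}$ and $F\to F_\infty$ uniformly as $r\to\infty$. The tetrad is *asymptotically Cartesian* if also $e^A{}_\mu\to\delta^A_\mu$.

**Result 4.**

*(a) If $\mathrm dF\neq0$ at one point of the axis, there is no ergoregion. The same holds without the asymptotic end if some compact leaf lies in $\{V>0\}$ and meets the axis.*

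*(b) If the tetrad is asymptotically Cartesian and $N$ contains an outer neighbourhood of a rotating horizon as in Sec. 4.2, then $F$ is constant.*

We shall use the following fact repeatedly. An analytic function whose square is real is either real everywhere or imaginary everywhere, because the product of its real and imaginary parts vanishes.

*Proof of (a).* At the given point of the axis, rotational invariance forces $\mathrm dF$ to be non-zero along the axis. The nearby leaves therefore meet the axis, so $p=0$ on an open set and hence everywhere. By Eq. (4.3), $\psi^2$ is real.

If $\psi$ is imaginary, Eq. (4.3) gives $\dot Z\ne0$ wherever $V>0$, $Z>0$ and $\mathrm dF\neq0$. This fails at the maximum of $Z$ on a compact leaf in $\{V>0\}$.

It also fails in an asymptotic end, where we may take $V>0$ and where $Z$ is unbounded. Choose a point of the end at which $Z$ exceeds its maximum on $r=R$ and $F$ takes a regular value $c\neq F_\infty$. The set $\{F=c,\ r\ge R\}$ is compact. The maximum of $Z$ on it lies in $r>R$, and $\dot Z=0$ there.

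Hence $\psi$ is real. Eq. (4.3) now gives $V\ge0$ wherever $Z>0$ and $\mathrm dF\neq0$. Since $\{\mathrm dF\ne0\}$ is dense, $V\ge0$ wherever $Z>0$.

*Proof of (b).* Suppose that $F$ is not constant. There is an ergoregion, so by (a) we have $\mathrm dF=0$ on the axis. Thus $F=F_\infty$ on the axis in the asymptotic end. In this case $p$ need not vanish, and we argue in three steps.

*Step 1: $p^2$ and $\psi$ are real.* Use cylindrical coordinates $(\rho,z)$ in the end. The vectors orthogonal to $k$ and $m$ project isomorphically onto the half-plane $\rho>0$. Restricted to them, $\operatorname{Re}\Theta^3$ defines a one-form $\zeta$ on the half-plane, with $\zeta(s)=\operatorname{Re}\psi$. Since the tetrad is asymptotically Cartesian, $\zeta\to\mathrm dz$ uniformly.

For large $z_0$, the integral curve of $\ker\zeta$ through $(1,z_0)$ is a graph with $|\mathrm dz/\mathrm d\rho|\le\frac12$. It runs from the axis to $\rho=\infty$ and stays in $r\ge z_0/3$. At both ends $F\to F_\infty$.

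Let $\mu(z_0)$ be the maximum of $|F-F_\infty|$ on this curve. The function $\mu$ is continuous and tends to zero as $z_0\to\infty$. It does not vanish identically, because the curves sweep out an open set. So it takes all sufficiently small positive values.

By Sard's theorem, uncountably many of these maxima are attained on distinct regular level sets of $F$. At each such point, $s$ is non-zero and tangent to the curve, so $\operatorname{Re}\psi=0$. Eq. (4.3) shows that $p^2$ is real at that point, and hence on the whole leaf through it. The analytic function $\operatorname{Im}p^2$ thus vanishes on uncountably many disjoint surfaces, so it vanishes identically.

By Eq. (4.3), $\psi^2$ is real. If $\psi$ were imaginary, $F$ would be constant along the curves and $\mu$ would vanish. Hence $\psi$ is real.

*Step 2: the leaves cross the ergosurface.* By Eq. (4.5), near a pole of the horizon $\{V=0\}$ is a smooth surface $\mathcal E$ on which $\mathrm dV\neq0$. Away from the pole, $\mathcal E$ lies in $x>0$ and has $Z>0$. Since $Z\to0$ at the pole, $Z$ is not constant on $\mathcal E$.

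As $\psi$ is real, Eq. (4.3) gives $V(Z-p^2)\ge0$ where $Z>0$. Because $V$ changes sign across $\mathcal E$, we obtain $p^2=Z$ on $\mathcal E$. So $p$ is real everywhere, and it is not constant on $\mathcal E$.

Since $\mathrm dF\wedge\mathrm dp=0$, the form $\mathrm dp$ is a real multiple of $\mathrm dF$ on a dense set. The tetrad is therefore also good for $p$. We redefine $s$ using $p$ in place of $F$. The identities of Sec. 4.1 still hold, and $\psi$ is still real. Choose a point of $\mathcal E$ at which $p$ has non-zero derivative along $\mathcal E$. There $s$ is non-zero and transverse to $\mathcal E$, so $\dot V\neq0$.

*Step 3: such a crossing is impossible.* Let $\tau$ be the parameter along $s$ from this point. At $\tau=0$, Eq. (4.3) reads $4Z\psi^2+\dot Z^2=0$, so $\psi=0$. With $b_\pm=b^1\pm ib^2$, Eq. (4.2) gives

$$
\dot b_+\dot b_-=V|s|^2-\psi^2\,,\qquad b_\mp\dot b_\pm=\tfrac12\dot Z\mp ip\psi\,.
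$$

The first expression has a simple zero at $\tau=0$. After interchanging the labels if necessary,

$$
\dot b_+=c_1+O(\tau)\,,\qquad \dot b_-=2c_2\tau+O(\tau^2)\,,\qquad c_1c_2\neq0\,.
$$

Since $p$, $\psi$ and $\dot Z$ are real, the second expression gives $|b_-\dot b_+|=|b_+\dot b_-|$. At order $\tau^0$ this forces $b_-(0)=0$, so $b_-=c_2\tau^2+O(\tau^3)$. At order $\tau$ it forces $b_+(0)=0$, so $b_+=c_1\tau+O(\tau^2)$. At order $\tau^2$ it then reads $|c_1c_2|=2|c_1c_2|$, which is a contradiction. ∎

### 4.4 Consequences for specific theories

**$f(T)$ gravity.** Let $f$ be analytic with $f(0)=0$ and $f_T(0)\ne0$. Consider a rotating black hole as in Result 4(b), with $T$ real and $T\to0$ at infinity. Then $f_T$ is constant. Since $\mathrm d(f-Tf_T)=-T\,\mathrm df_T$, the combination $f-Tf_T$ is also constant, and it vanishes at infinity. The field equations [1, Sec. 5.3.1] reduce to Einstein's equations with a constant gravitational coupling.

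In vacuum the metric is therefore Ricci-flat. It is Kerr whenever it meets the regularity and fall-off hypotheses of the uniqueness theorem of GR [20]. The class is not empty, since the Kerr–Schild tetrad of Ref. [10] is analytic and asymptotically Cartesian and has $T=0$.

**Scalar-torsion gravity.** Take $f=F_1(\phi)T+F_2(\phi)B+P(\phi,X)$, with $F_1+F_2$ analytic and non-constant. This excludes only the theories that are ordinary scalar-tensor gravity. Suppose that $\phi$ is analytic and has a limit at infinity. Result 4(b) then makes $F_1(\phi)+F_2(\phi)$ constant, so $\phi$ itself is constant. Such rotating black holes have no scalar hair, whatever the potential or kinetic term.

**Deformations of spherical black holes.** Take a static spherical black hole with $F'(r_0)\neq0$ at some exterior radius, such as those of Refs. [4, 5] with non-constant $F$. Consider any stationary axisymmetric solution whose metric and $F$ are $C^1$-close to it on a shell around $r_0$. This solution has a compact leaf in $\{V>0\}$ that meets the axis. If it is analytic, Result 4(a) forbids an ergoregion, and hence a rotating horizon. This holds for real and complex tetrads and for any asymptotics.

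## 5 Conclusions

For stationary spacetimes, the antisymmetric equations of $f(T,B,\phi,X)$ gravity amount to an isometric immersion problem for the level surfaces of $f_T+f_B$. On convex level surfaces they have exactly the four solutions (3.4) and (3.5), up to $\Lambda(F)$. The real and complex spherical tetrads of Ref. [1] are the round cases of these solutions.

The same equations obstruct rotation. The obstruction arises at the ergosurface, outside the horizon, so allowing singular torsion on the horizon does not remove it. The ergoregion has thickness of second order in the spin, which means that a first-order slow-rotation expansion cannot detect it.

Three limitations should be kept in mind. First, we have not solved the symmetric field equations with the new tetrads; rotating stars without ergoregions are the natural setting for this. Second, we have taken the tetrad itself to be time independent, which excludes frames that rotate or boost uniformly in time. Third, smooth non-analytic solutions are constrained only by Lemma 2 and Result 3. In particular, we do not settle the smooth anti-de Sitter problem left open in Ref. [11].
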